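# Exchanging two times: a short proof of the limit theorems for continuous-state branching processes conditioned on extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ren and Yang found the limit laws of a critical or subcritical continuous-state branching process conditioned on extinction in the near future or at a fixed time. We prove both theorems, in both regimes, from one monotone limit. The density $h_s(x)$ of the extinction time satisfies $P_th_s=P_sh_t$. This moves the large time from the process into the test function, and the limit becomes the mean of the process. The same functions give short proofs of their theorems on the stationary, potential and transition measures. We also obtain an explicit bound in total variation.

## 1. Results

Let $Z$ be a continuous-state branching process with branching mechanism
$$
\psi(\lambda)=\alpha\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(dz),
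\qquad \int_0^\infty (z\wedge z^2)\,\pi(dz)<\infty .
$$
Thus $Z$ is a Markov process on $[0,\infty)$, absorbed at $0$, with
$$
E_xe^{-\lambda Z_t}=e^{-xu_t(\lambda)},\qquad \partial_tu_t(\lambda)=-\psi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda .
$$
As in [LRY], we assume only that $\alpha\ge0$ and $\int^\infty d\lambda/\psi(\lambda)<\infty$. Put
$$
\phi(\lambda)=\int_\lambda^\infty\frac{d\theta}{\psi(\theta)},\qquad v=\phi^{-1},\qquad a=-v'=\psi\circ v .
$$
Both $\phi$ and $v$ are decreasing bijections of $(0,\infty)$, and $\phi(0)=\infty$. In [LRY], $v$ is called $\varphi$.

Let $\zeta$ be the extinction time, and let $P_t(x,dy)$ be the transition kernel **restricted to $(0,\infty)$**. We write $\nu(g)=\int g\,d\nu$ and $\hat\nu(\lambda)=\int e^{-\lambda y}\nu(dy)$.

The scale function $W$ vanishes on $(-\infty,0)$, is nonnegative, continuous and increasing on $[0,\infty)$, and satisfies $\int_0^\infty e^{-\lambda y}W(y)\,dy=1/\psi(\lambda)$ for $\lambda>0$ [KKR]. Set
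$$
\mu(dy)=\frac{W(y)}{y}\,dy\quad\text{on }(0,\infty).
$$

The following statement consists of the two principal results of [LRY], Theorems 4.2 and 4.3. Theorem numbers refer to the arXiv version.

**Theorem 1 (main theorem).** *If $\alpha=0$, let $\rho=\mu$. If $\alpha>0$, let $\rho$ be the Yaglom law, the weak limit of $P_x(Z_t\in\cdot\mid\zeta>t)$; this limit exists and does not depend on $x$. Fix $x,q>0$, and for $\lambda\ge0$ put $r=\phi(\lambda+v(q))$. As $t\to\infty$:*

*(a) The law $A_{t,q}=P_x(Z_t\in\cdot\mid t\le\zeta<t+q)$ converges weakly on $(0,\infty)$ to the probability measure $A_q$ proportional to $e^{-v(q)y}\rho(dy)$, and*
$$
\hat A_q(\lambda)=\frac{1-e^{-\alpha r}}{1-e^{-\alpha q}}\quad(\alpha>0),\qquad \hat A_q(\lambda)=\frac rq\quad(\alpha=0).
$$

*(b) The law $B_{t,q}=P_x(Z_t\in\cdot\mid\zeta=t+q)$ converges weakly on $(0,\infty)$ to the probability measure $B_q$ proportional to $y\,A_q(dy)$, and*
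$$
\hat B_q(\lambda)=e^{-\alpha(r-q)}\,\frac{\psi(v(q))}{\psi(\lambda+v(q))}.
$$

As in [LRY], conditioning on $\{\zeta=T\}$ means conditioning on $\{T\le\zeta<T+\varepsilon\}$ and letting $\varepsilon\downarrow0$.

The method also gives their Theorems 2.1 and 3.5.

**Theorem 2.** *(a) The Radon measures $\nu$ on $(0,\infty)$ with $\nu P_t=\nu$ for all $t>0$ are exactly the nonnegative multiples of $\mu$.*

*(b) The potential measure $G(x,\cdot)=\int_0^\infty P_t(x,\cdot)\,dt$ has density $(W(y)-W(y-x))/y$. As $x\to\infty$, $G(x,g)\uparrow\mu(g)$ for every Borel $g\ge0$.*

Finally, it strengthens their Theorem 3.2 and makes Theorem 1 quantitative. For fixed $x>0$ define
$$
m_t=\frac{P_t(x,\cdot)}{x\,a(t)} .
$$

**Theorem 3.** *(a) If $\alpha>0$, then $m_t\to\rho/\alpha$ in total variation. If $\alpha=0$, then $m_t(g)\to\mu(g)$ for every Borel $g\ge0$.*

*(b) For all $t,q>0$ and every Borel set $C$, both $|A_{t,q}(C)-A_q(C)|$ and $|B_{t,q}(C)-B_q(C)|$ are at most*
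$$
\delta_t:=x\,v(t)+q\,\bigl(\psi'(v(t))-\alpha\bigr),
$$
*which tends to $0$ as $t\to\infty$.*

Vague convergence in [LRY] is tested against continuous functions $g$ on $[0,\infty)$ that vanish at infinity. Since $\mu$ is infinite, $\mu(g)$ need not be defined. Applied to $g^+$ and $g^-$, Theorems 2(b) and 3(a) cover every $g$ for which it is defined.

### Previous proofs

The only earlier proof of Theorem 1 that I know is that of [LRY]. It computes the conditional Laplace transforms and resolves an indeterminate ratio in four cases, two conditionings in each of two regimes.

- For $\alpha=0$ it uses a separately proved ratio limit for $\psi\circ v$ and a mean value argument.
- For $\alpha>0$ it imports Lambert's asymptotics for $v$ [La, Lemma 2.1]. It also imports the Yaglom theorem and the Laplace transform of the Yaglom law [Li, La].
- The size-bias relation is then checked by differentiation, again by cases.

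For Theorem 2(a), [LRY] takes existence and uniqueness from Ogura [O]. For Theorem 2(b) it uses the Lamperti transform and the potential density of a killed Lévy process [KKR, Theorem 2.7].

### What is new

The main contribution is the proof in Section 3. The single line (5) replaces all four asymptotic computations. The two regimes are distinguished only when the limit is given its name. The Yaglom theorem is obtained along the way, and the size-bias relation needs no calculation. None of the auxiliary results listed above is used anywhere in this paper. The bound in Theorem 3(b) is also new, as far as I know.

Several ingredients have precedents.

- Identity (3) is the known martingale property behind conditioning on the extinction time; see [RSZ, Lemma 4.2] and [LRY, Section 4.1].
- Writing $v(t+s)=u_s(v(t))$ is a classical way to obtain $v(t+s)/v(t)\to e^{-\alpha s}$. That limit leaves the critical case indeterminate. We apply the same commutation to the density of $\zeta$, which settles both regimes.
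- Pakes [P] gave a unified treatment of such conditionings for Galton–Watson processes.
- The monotonicity in Section 5 is a continuous-state version of the monotone ratio lemma [AN, Section I.7].

## 2. Standard facts

For $x,s,t>0$,
$$
E_xe^{-v(s)Z_t}=e^{-xv(t+s)},\qquad P_x(\zeta\le t)=e^{-xv(t)},\qquad E_xZ_t=xe^{-\alpha t}. \tag{1}
$$
Indeed, the equation for $u_t$ says that $\partial_t\phi(u_t(\lambda))=1$, which gives the first formula. Letting $s\downarrow0$ gives the second. The third holds because $0<u_\tau(\lambda)\le\lambda$, so that
$$
\frac{u_t(\lambda)}\lambda=\exp\Bigl(-\int_0^t\frac{\psi(u_\tau(\lambda))}{u_\tau(\lambda)}\,d\tau\Bigr)\longrightarrow e^{-\alpha t}\qquad(\lambda\downarrow0).
$$

Like [LRY], we use the uniqueness and continuity theorems for Laplace transforms [F, Section XIII.1]. We need the latter in this form. Let $\nu_t$ be measures on $[0,\infty)$ with $\hat\nu_t(\lambda)\to L(\lambda)<\infty$ for all $\lambda>0$. Then $L=\hat\nu$ for a measure $\nu$ on $[0,\infty)$, and $e^{-\lambda y}\nu_t\to e^{-\lambda y}\nu$ weakly for all $\lambda>0$. This extends to $\lambda=0$ if $\nu_t(1)\to L(0+)<\infty$.

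## 3. Proof of Theorem 1

By (1), the density of $\zeta$ under $P_y$ is
$$
h_s(y)=\partial_s e^{-yv(s)}=a(s)\,y\,e^{-v(s)y},\qquad s,y>0 .
$$
Integrating this in $s$ gives
$$
e^{-\lambda y}=\int_0^{\phi(\lambda)}h_s(y)\,ds\qquad(\lambda\ge0,\ y>0). \tag{2}
$$
Differentiating the first formula of (1) in $s$ gives
$$
P_th_s=h_{t+s}. \tag{3}
$$
The definition of $W$ gives
$$
\mu(h_s)=a(s)/\psi(v(s))=1. \tag{4}
$$

**Step 1: exchange the two times.** The right side of (3) is symmetric in $s$ and $t$, so $P_th_s=P_sh_t$. As $t\uparrow\infty$ we have $v(t)\downarrow0$, and monotone convergence gives
$$
\boxed{\;m_t(h_s)=\frac{P_sh_t(x)}{x\,a(t)}=\frac1x\,E_x\bigl[Z_se^{-v(t)Z_s}\bigr]\ \uparrow\ \frac1x\,E_xZ_s=e^{-\alpha s}.\;} \tag{5}
$$

**Step 2: integrate.** By (2), (5) and monotone convergence,
$$
\hat m_t(\lambda)\ \uparrow\ L(\lambda):=\int_0^{\phi(\lambda)}e^{-\alpha s}\,ds\qquad(\lambda\ge0). \tag{6}
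$$
By the continuity theorem, $L=\hat m$ for a measure $m$, which does not depend on $x$. It has no atom at $0$, because $L(\infty)=0$. Hence $e^{-\lambda y}m_t\to e^{-\lambda y}m$ weakly on $(0,\infty)$ whenever $L(\lambda)<\infty$.

The function $h_s(y)e^{v(s)y/2}$ is bounded and continuous in $y$, so also $h_sm_t\to h_sm$ weakly. In particular $m(h_s)=e^{-\alpha s}$.

If $\alpha=0$, then (2) and (4) give $\hat\mu=\phi=L$, so $m=\mu$. If $\alpha>0$, then $L(0)=1/\alpha$, so $P_x(Z_t\in\cdot\mid\zeta>t)=m_t/m_t(1)\to\alpha m$ weakly. In both cases $\rho$ is a multiple of $m$.

**Step 3: normalise.** By the Markov property,
$$
P_x(Z_t\in dy,\ \zeta-t\in ds)=P_t(x,dy)\,h_s(y)\,ds\qquad(y,s>0).
$$
Integrate over $s\in(0,q)$, noting that $P_x(\zeta=t)=0$. With Step 2 this gives
$$
A_{t,q}=\frac{e^{-v(q)y}\,m_t}{\hat m_t(v(q))}\ \longrightarrow\ \frac{e^{-v(q)y}\,m}{L(v(q))}=A_q .
$$
Next, average over $s\in[q,q+\varepsilon)$ and let $\varepsilon\downarrow0$. Bounded convergence applies because $h_s\le a(s)/v(s)$. With Step 2 this gives
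$$
B_{t,q}=\frac{h_q\,m_t}{m_t(h_q)}\ \longrightarrow\ e^{\alpha q}\,h_q\,m=B_q .
$$
By the form of $h_q$, the measure $B_q$ is proportional to $y\,A_q(dy)$.

Finally, $v(r)=\lambda+v(q)$, so $e^{-\lambda y}h_q=\frac{a(q)}{a(r)}h_r$. Therefore
$$
\hat A_q(\lambda)=\frac{L(v(r))}{L(v(q))}=\frac{\int_0^re^{-\alpha s}\,ds}{\int_0^qe^{-\alpha s}\,ds},
\qquad
\hat B_q(\lambda)=e^{\alpha q}\,\frac{a(q)}{a(r)}\,e^{-\alpha r}.
$$
These are the stated formulas. ∎

The proof of the main theorem is complete. The remaining sections prove the companion results.

## 4. Proof of Theorem 2

We use two observations.

**The functions $h_s$ determine measures.** For a measure $\nu$ on $(0,\infty)$, the number $\nu(h_s)/a(s)$ is the Laplace transform of $y\,\nu(dy)$ at $v(s)$. Hence:

**(U)** If $\nu(h_s)=\nu'(h_s)<\infty$ for all $s>0$, then $\nu=\nu'$.

**A Poisson lower bound.** The law of $Z_t$ under $P_x$ is infinitely divisible, with Laplace exponent $xu_t$, and $u_t(\infty)=v(t)<\infty$. By the Lévy–Khintchine formula on $[0,\infty)$ [F, Section XIII.7],
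$$
u_t(\lambda)=\int(1-e^{-\lambda y})\,\ell_t(dy) \tag{7}
$$
for a measure $\ell_t$ on $(0,\infty)$ of mass $v(t)$. So $Z_t$ is compound Poisson. Keeping only the event that the Poisson sum has exactly one term, we get
$$
P_t(x,\cdot)\ \ge\ xe^{-xv(t)}\,\ell_t=h_t(x)\,n_t,\qquad\text{where } n_t:=\ell_t/a(t). \tag{8}
$$

**(a)** The measure $\mu$ is Radon because $W$ is continuous. By (3) and (4), $(\mu P_t)(h_s)=\mu(h_{t+s})=1=\mu(h_s)$. Hence $\mu P_t=\mu$ by (U).

Conversely, let $\nu$ be Radon and stationary. By (3), $\nu(h_{t+s})=\nu(h_s)$ for all $s,t>0$, so $\nu(h_s)$ is a constant $c\in[0,\infty]$. By (8), $\nu=\nu P_1\ge c\,n_1$. Since $n_1$ charges some compact subset of $(0,\infty)$, we have $c<\infty$. Now (4) and (U) give $\nu=c\mu$.

**(b)** By (3) and the definition of $W$,
$$
G(x,h_s)=\int_0^\infty h_{t+s}(x)\,dt=1-e^{-xv(s)}=\int_0^\infty h_s(y)\,\frac{W(y)-W(y-x)}{y}\,dy .
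$$
The density formula follows from (U). As $x\to\infty$ the density increases to $W(y)/y$, so monotone convergence gives the last claim. ∎

## 5. Proof of Theorem 3

We first show that $n_t$ increases to $m$. Put $\lambda=v(\tau)$ in (7), so that the left side is $v(t+\tau)$, and differentiate in $\tau$. This gives
$$
\ell_t(h_\tau)=a(t+\tau).
$$
By (3) and (U) it follows that $\ell_sP_t=\ell_{s+t}$. Integrating (8) against $\ell_s$ now yields $\ell_{s+t}\ge a(s+t)\,n_t$, that is, $n_{s+t}\ge n_t$.

So $n_t$ increases setwise to a measure. By (3) and (5),
$$
n_t(h_s)=\frac{a(t+s)}{a(t)}=e^{xv(t+s)}\,m_t(h_s)\longrightarrow e^{-\alpha s}=m(h_s),
$$
and (U) shows that this measure is $m$. Put $k_t=e^{-xv(t)}n_t$. Together with (8), we have proved
$$
k_t\le m_t,\qquad k_t\uparrow m. \tag{9}
$$

**(a)** Let $\alpha>0$. By (6), $m_t(1)\le m(1)<\infty$. So (9) gives
$$
|m_t-m|(1)\le(m_t-k_t)(1)+(m-k_t)(1)\le2\bigl(m(1)-k_t(1)\bigr)\longrightarrow0 .
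$$

Let $\alpha=0$, so that $n_t\le m=\mu$. By (9) it suffices to show that $m_t\le\mu$. Differentiating $E_xe^{-\lambda Z_t}=e^{-xu_t(\lambda)}$ in $\lambda$ and using (7) gives
$$
\int e^{-\lambda y}\,y\,m_t(dy)=E_xe^{-\lambda Z_t}\cdot\int e^{-\lambda y}\,y\,n_t(dy).
$$
Thus $y\,m_t(dy)$ is the convolution of the law of $Z_t$ with $y\,n_t(dy)$, and the latter measure is at most $W(y)\,dy$. Since $W$ is nondecreasing,
$$
y\,m_t(dy)\le E_x[W(y-Z_t)]\,dy\le W(y)\,dy .
$$

**(b)** Let $w$ be either $e^{-v(q)y}=\int_0^qh_s\,ds$ or $h_q$. By Step 3, the two laws to be compared are $w\,m_t/m_t(w)$ and $w\,m/m(w)$.

By (5), $m_t(w)\le m(w)$. So by (9), both laws dominate the measure $w\,k_t/m(w)$. They therefore differ on any Borel set by at most $1-k_t(w)/m(w)$.

Now $(\log a)'=-\psi'\circ v$, the function $\psi'$ increases from $\psi'(0+)=\alpha$, and $v$ decreases. Hence for $0<s\le q$,
$$
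\frac{k_t(h_s)}{m(h_s)}=\exp\Bigl(-xv(t)-\int_t^{t+s}\bigl(\psi'(v(\tau))-\alpha\bigr)\,d\tau\Bigr)\ \ge\ e^{-\delta_t}\ \ge\ 1-\delta_t .
$$
So $k_t(w)\ge(1-\delta_t)\,m(w)$ for both choices of $w$, which proves the bound. ∎
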